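\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem 6.2}
\newtheorem*{cora}{Corollary 8.1}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\G}{\mathcal G}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\ZJ}{Z(K;(\underline{D}^{2J},\underline{S}^{2J-1}))}

\begin{document}

\title[The cohomological rigidity of $M(J)$]{Generalized moment-angle complexes and the cohomological rigidity of the toric manifolds $M(J)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahri, Bendersky, Cohen and Gitler associate to a toric manifold $M^{2n}$ a family of toric manifolds $M(J)$, and describe them as quotients of generalized moment-angle complexes. It is shown that if all entries of $J$ exceed $n$, this description holds for every toric manifold having the cohomology ring of $M(J)$. Moreover, every isomorphism of the rings is induced by a weakly equivariant homeomorphism. The bound is optimal for every $n\geq2$. Entries at least $3$ suffice over flag polytopes, and entries at least $5$ suffice over polytopes which are not wedges. In these ranges, the manifolds $M(J)$ are classified up to homotopy equivalence and diffeomorphism in terms of the characteristic map of $M$.
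\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A toric manifold $M^{2n}$ in the sense of Davis and Januszkiewicz \cite{dj}, also called a quasitoric manifold, is determined by a simple polytope $P^n$ with $m$ facets and a characteristic map $\lambda$. If $K$ is the simplicial complex dual to $\partial P^n$, then $M$ is the quotient of the moment-angle complex $Z(K;(D^2,S^1))$ by a free action of the torus $T^{m-n}=\ker\lambda$.

For each sequence $J=(j_1,\ldots,j_m)$ of positive integers, Bahri, Bendersky, Cohen and Gitler \cite{bbcg} construct a toric manifold $M(J)$. Its complex $K(J)$ has $j_i$ copies of the vertex $i$, and its minimal non-faces are obtained from those of $K$ by replacing each vertex with all its copies. The main results of that paper, Theorems 7.5 and 9.2, give a $T^m$-equivariant homeomorphism
\begin{equation}\label{eqn:bbcg}
\ZJ\;\cong\;Z(K(J);(D^2,S^1))
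\end{equation}
and the resulting identification of $M(J)$ with $\ZJ/T^{m-n}$. The space on the left of \eqref{eqn:bbcg} is the polyhedral product of the pairs $(D^{2j_i},S^{2j_i-1})$.

These conclusions are extended here from $M(J)$ to any toric manifold with the same cohomology ring. The sequence $J$ is called \emph{large} for $M$ if one of the following holds.
\begin{enumerate}
\item[(A)] $j_i>n$ for all $i$.
\item[(B)] For some integer $h$, every minimal non-face of $K$ has at most $2h$ vertices, and $j_i>2h$ for all $i$.
\item[(C)] $K$ is not a simplicial wedge, and $j_i\geq5$ for all $i$.
\end{enumerate}
A simplicial wedge is a complex of the form $K_0(2,1,\ldots,1)$. If $K$ is flag, (B) holds as soon as all $j_i\geq3$. A map is \emph{weakly equivariant} if it is equivariant with respect to some isomorphism of the acting tori.

\begin{thma}
Let $J$ be large for $M$. Let $N$ be any toric manifold, with simplicial complex $L$, and let $\phi\colon H^*(N)\to H^*(M(J))$ be an isomorphism of graded rings. Then $L\cong K(J)$, and there is a $T^{m-n}$-equivariant homeomorphism
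$$\ZJ\longrightarrow Z(L;(D^2,S^1))$$
which descends to a weakly equivariant homeomorphism $f\colon M(J)\to N$ with $f^*=\phi$.
\end{thma}

Section \ref{sec:examples} shows that the bound in (A) cannot be lowered for any $n\geq2$, nor that in (B) for any $h\geq1$.

The paper \cite{bbcg} ends with the problem of detecting, in terms of $\lambda$, the diffeomorphic or homotopy equivalent members of the family $M(J)$. In Section \ref{sec:nests}, a finite group $\Gamma(M)$ is read off from $K$ and $\lambda$. Let $\overline J$ be obtained from $J$ by adding together the entries whose facets have the same cohomology class up to sign.

\begin{cora}
Let $J$ be large for $M$ and let $J'$ be arbitrary. The following are equivalent:
\begin{enumerate}
\item $M(J)$ and $M(J')$ have isomorphic cohomology rings;
\item they are homotopy equivalent;
\item they are diffeomorphic;
\item $\overline J$ and $\overline{J'}$ lie in the same orbit of $\Gamma(M)$.
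\end{enumerate}
The automorphism group of $H^*(M(J))$ is the stabilizer of $\overline J$ in $\Gamma(M)$.
\end{cora}

The relations in the cohomology of a toric manifold are products of linear forms, and the task is to recover the forms from the ideal. In Section \ref{sec:isolated}, convexity is used to separate one relation from all the others. In Section \ref{sec:measures}, its factors are regarded as the atoms of a measure, many of whose moments are determined by the ideal. Positivity then identifies the atoms, apart from a collinear case analyzed in Section \ref{sec:collinear}. Classes already identified give access to further relations by passage to links.

\begin{rem}
Cohomology has integer coefficients, and ring isomorphisms preserve degree. Toric manifolds are given the standard smooth structures, which come from writing moment-angle manifolds as intersections of quadrics.
\end{rem}

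The question whether toric manifolds are determined by their cohomology rings was raised by Masuda and Suh \cite{ms}. Fu, Gong, Ivanov and Li \cite{fgil} have shown that in general not even the homotopy type is determined, already over the $4$-cube. So some hypothesis on $J$ is necessary, even for a non-equivariant statement. Positive answers are known for Bott manifolds \cite{chj}, for second Betti number two \cite{cms,cps}, over Pogorelov polytopes \cite{bempp} and over certain other flag spheres \cite{fmw}.

The work closest to this one is that of Higashitani and Tu \cite{ht}. They compare two generalized Bott manifolds with fibres of complex dimension at least two. The fan is recovered up to signs when both are Fano, or when the non-zero coefficients in the primitive relations of one of them all equal $1$. Power sums, and polynomials non-negative on the integers, are used there as they are in Section \ref{sec:collinear}. Theorem \ref{thm:main} goes beyond these results in the following respects.
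\begin{enumerate}
\item Under (A), there is no restriction on $P^n$ or on $\lambda$.
\item Nothing is assumed about the polytope or the characteristic map of $N$.
\item The bounds (A) and (B) are optimal.
\end{enumerate}
The relation between wedges and facet classes modulo $2$, used for (C), is due to Choi and Park \cite{cp}.

\section{Two presentations of one cohomology ring}\label{sec:rings}

The vertex set of $K$ is written $[m]$, and $r=m-n$. The group $H=H^2(M)$ is the quotient of $\Z^m$ by the rows of $\lambda$, and is free of rank $r$. The images $v_1,\ldots,v_m$ of the standard basis are the \emph{facet classes}. The defining condition on $\lambda$ says that
\begin{equation}\label{eqn:basis}
\{v_i : i\notin\sigma\}\ \text{is a basis of $H$ for each maximal simplex $\sigma$ of $K$.}
\end{equation}
A face of $P^n$ which is not contained in a given facet has a vertex outside that facet. Hence
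\begin{equation}\label{eqn:omit}
\text{a simplex omitting $i$ lies in a maximal simplex omitting $i$.}
\end{equation}
In particular, every $v_i$ is primitive.

\begin{defin}
For $F\in K$, a \emph{minimal non-face over $F$} is a minimal set $\tau\subseteq[m]\setminus F$ with $F\cup\tau\notin K$. It may consist of one vertex. Two vertices are \emph{twins} if they lie in the same minimal non-faces of $K$, and a \emph{twin set} is a set of mutual twins. The \emph{block} of $i$ is the set of $i'$ with $v_{i'}=\pm v_i$. The sum of the entries of $J$ over this block is denoted by $\jb_i$.
\end{defin}

\begin{lem}\label{lem:twins}
Let $F\in K$.
\begin{enumerate}
\item Every vertex outside $F$ lies in a minimal non-face over $F$. Twins outside $F$ lie in the same ones.
\item If $i$ and $i'$ are not twins, some maximal simplex omits both, and so $v_i,v_{i'}$ are part of a basis of $H$. In particular, blocks are twin sets.
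\end{enumerate}
\end{lem}

\begin{proof}
For $i\notin F$, choose a maximal simplex $\sigma\supseteq F$ omitting $i$. Then $\sigma\cup\{i\}$ contains a minimal non-face over $F$, which must contain $i$. Every minimal non-face over $F$ has the form $\tau_0\setminus F$, with $\tau_0$ a minimal non-face of $K$. This proves (1). For (2), suppose that a minimal non-face $\tau_0$ contains $i$ but not $i'$. A maximal simplex containing $\tau_0\setminus\{i\}$ and omitting $i'$ omits $i$ also.
\end{proof}

Let $S$ be the symmetric algebra of $H$ over $\Z$, graded with $H$ in degree one. For $A\subseteq[m]$, put $v_A^J=\prod_{i\in A}v_i^{j_i}$. By \cite[Section 4]{bbcg}, the facet classes of $M(J)$ are the $v_i$, each repeated $j_i$ times, and
$$H^*(M(J))=S/I,\qquad I=\langle v_\tau^J : \tau\notin K\rangle.$$

Until the end of Section \ref{sec:rigidity}, a toric manifold $N$ with complex $L$ and an isomorphism $\phi\colon H^*(N)\to H^*(M(J))$ are fixed. The group $H^2(N)$ is identified with $H$ by $\phi$. The facet classes of $N$ become primitive elements $w_l\in H$, and $w_G$ denotes $\prod_{l\in G}w_l$. The Davis--Januszkiewicz theorem \cite[Theorem 4.14]{dj} gives a second presentation of the same ideal,
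$$I=\langle w_G : G\notin L\rangle.$$
The number of vertices of $L$ is $r+\frac12\dim N=j_1+\cdots+j_m$. Lemma \ref{lem:twins} applies equally to $L$ and the $w_l$.

\begin{lem}\label{lem:colon}
A set $E$ is a simplex of $L$ if and only if $w_E\notin I$. In that case, the ideal $(I:w_E)$ is generated by the $w_G$ with $G$ a minimal non-face over $E$.
\end{lem}

\begin{proof}
For $E\in L$, let $N_E$ be the toric submanifold over the corresponding face. It is Poincar\'e dual to $\pm w_E$. By the Davis--Januszkiewicz theorem for $N_E$, the restriction $S\to H^*(N_E)$ is onto, and its kernel is generated by the stated $w_G$. Both manifolds have torsion-free cohomology, and
$$\langle gg'w_E,[N]\rangle=\pm\langle gg',[N_E]\rangle\qquad\text{for } g,g'\in S.$$
By duality, $gw_E\in I$ if and only if $g$ restricts to zero on $N_E$. The case $g=1$ shows that $w_E\notin I$.
\end{proof}

\begin{defin}
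A vertex $i$ of $K$, or its block, is \emph{matched} if exactly $\jb_i$ of the classes $w_l$ are equal to $\pm v_i$. A simplex $F\in K$, possibly empty, is \emph{matched} if it is a union of matched blocks. In that case, $F'$ denotes the set of $l$ with $w_l=\pm v_i$ for some $i\in F$.
\end{defin}

If $F$ is matched, then $w_{F'}=\pm v_F^J$. Lemma \ref{lem:colon}, applied to both $M(J)$ and $N$, shows that $F'\in L$ and that
\begin{equation}\label{eqn:links}
\langle v_\tau^J\rangle_{\tau}\;=\;(I:v_F^J)\;=\;\langle w_G\rangle_{G},
\end{equation}
where $\tau$ and $G$ run through the minimal non-faces over $F$ and $F'$ respectively.

\begin{lem}\label{lem:maximal}
Let $F$ be maximal among matched simplices. A minimal non-face $\tau$ over $F$ either is a matched block or has no matched vertex.
\end{lem}

\begin{proof}
If $\tau$ meets a matched block $B$, then $B$ is disjoint from $F$, and $B\subseteq\tau$ by Lemma \ref{lem:twins}. Maximality gives $F\cup B\notin K$, so $\tau=B$.
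\end{proof}

\section{Isolated non-faces}\label{sec:isolated}

\begin{defin}
A minimal non-face $\tau$ over $F$ is \emph{isolated} by a set $W$ of $r-1$ vertices if $W$ is disjoint from $F\cup\tau$ and meets every other minimal non-face over $F$.
\end{defin}

The complement $C$ of $W$ then has $n+1$ elements, and $C\setminus\{t\}$ is a maximal simplex for each $t\in\tau$. The next lemma is a form of the existence of flips of simple polytopes \cite{mcm}. It plays the role which extremal rays have for projective toric varieties \cite{reid}.

\begin{lem}\label{lem:flip}
Let $K_1$ be dual to the boundary of a simple polytope of dimension $e\geq1$. Some set of $e+1$ vertices contains exactly one minimal non-face of $K_1$.
\end{lem}

\begin{proof}
Define the polytope by affine inequalities $\ell_i(x)\geq0$, one for each facet, and set
$$\widehat P=\{(x,s)\in\R^e\times\R : 0\leq s\leq\ell_i(x)\text{ for all }i\}.$$
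After a small generic change of the constant terms, which does not alter $K_1$, no $e+2$ of the bounding hyperplanes of $\widehat P$ have a common point.

Let $q$ be a vertex of $\widehat P$ of least positive height $s$. It lies on the hyperplanes $s=\ell_i(x)$ for $i$ in a set $C_1$ of size $e+1$. For each $i\in C_1$, one edge at $q$ leaves the $i$-th hyperplane and stays in the others. Let $\tau$ be the set of $i$ for which this edge strictly descends. Such an edge ends at height zero, so $C_1\setminus\{i\}\in K_1$ for $i\in\tau$.

The face of $\widehat P$ on which $s=\ell_i(x)$ for all $i\in\tau$ has no descending edge at $q$. Hence $s>0$ on this face, and $\tau\notin K_1$. So the non-faces inside $C_1$ are exactly the sets containing $\tau$.
\end{proof}

Below, $\partial\tau$ denotes the complex of proper subsets of $\tau$.

\begin{lem}\label{lem:isolated}
Let $F\in K$.
\begin{enumerate}
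\item A minimal non-face over $F$ which is a twin set is disjoint from all the others, and is isolated.
\item If some minimal non-face over $F$ is not a twin set, then there is an isolated one $\tau$ which is not a twin set. It can be chosen so that either $|\tau|\leq\max(2,n-1)$, or $|\tau|=n$ and $F$ is a single vertex with link $\partial\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_1,\ldots,T_s$ be the minimal non-faces over $F$ which are twin sets. A minimal non-face over $F$ which meets $T_a$ contains it, and so equals it. Hence the link of $F$ is a join
$$\partial T_1*\cdots*\partial T_s*K_1,$$
and the minimal non-faces of $K_1$ are the remaining ones. Choose $t_a\in T_a$ and put $F_1=F\cup\bigcup_a(T_a\setminus\{t_a\})$. If $\sigma\supseteq F_1$ is a maximal simplex, the complement of $\sigma\cup\{t_a\}$ isolates $T_a$. This proves (1).

In (2), $K_1$ is the link of $F_1$, and so is dual to the boundary of a face of $P^n$ of dimension $e=n-|F_1|\geq1$. Lemma \ref{lem:flip} gives $\tau\subseteq C_1$, and the complement of $F_1\cup C_1$ isolates $\tau$. Suppose that $|\tau|\geq n$. Then $|\tau|=e+1$ or $|\tau|=e=n$.

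If $|\tau|=e+1$, the sphere $K_1$ contains the sphere $\partial\tau$ of the same dimension, so $K_1=\partial\tau$. Also $|F_1|\leq1$. If $F$ were empty, $\partial\tau$ would be a join factor of $K$ and $\tau$ would be a twin set. So $F=F_1$ is one vertex, which is the second alternative.

If $|\tau|=e=n$, then $K_1=K$ and $C_1=\tau\cup\{k\}$. The link of $k$ contains $\partial\tau$, and so equals it. Fix $t\in\tau$. The simplex $\rho=\tau\setminus\{t\}$ lies in two maximal simplices, $\rho\cup\{k\}$ and $\rho\cup\{k'\}$, and $k'\notin\tau$. So $\{k,k'\}$ is a minimal non-face of $K_1$, isolated by the complement of $\rho\cup\{k,k'\}$. It serves in place of $\tau$.
\end{proof}

\section{Measures made from an isolated non-face}\label{sec:measures}

In this section and the next, $F$ is a matched simplex and $\tau$ is a minimal non-face over $F$, isolated by $W$. By \eqref{eqn:basis}, the $v_k$ with $k\in W$, together with any one $v_t$ with $t\in\tau$, form a basis of $H$. Let $u$ be one of these $v_t$. Define a ring homomorphism $\xi\colon S\to\Z$ by
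$$\xi(u)=1,\qquad \xi(v_k)=0\quad(k\in W).$$
Then $\xi(v_t)=\pm1$ for all $t\in\tau$. An element $w\in H$ with $\xi(w)\neq0$ determines a point $[w]=(x_k)\in\R^W$ by
$$w/\xi(w)=u+\sum_{k\in W}x_kv_k.$$
A primitive $w$ is determined up to sign by $[w]$.

Put $d=\sum_{t\in\tau}j_t$. Let $\G$ be the set of minimal non-faces $G$ over $F'$ with $|G|\leq d$ and $\xi(w_G)\neq0$. Define positive measures
$$\mu=\sum_{t\in\tau}j_t\,\delta_{[v_t]},\qquad \mu_G=\sum_{l\in G}\delta_{[w_l]}\quad(G\in\G).$$
The support of $\mu$ is denoted by $X$. It lies in $\Z^W$ and contains the origin.

\begin{lem}\label{lem:moments}
These measures have the following properties.
\begin{enumerate}
\item The integers $\xi(w_G)$, $G\in\G$, generate the unit ideal. In particular, $\G$ is not empty.
\item If $G\in\G$ and $g$ is a real polynomial of degree less than $\jb_k$ in each variable $x_k$, then $\int g\,d\mu_G=\int g\,d\mu$.
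\item If $t\in\tau$ and some $\mu_G$ has the same mass as $\mu$ at $[v_t]$, then $t$ is matched.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:links}, $v_\tau^J$ is an $S$-linear combination of the $w_G$ with $|G|\leq d$. Applying $\xi$ gives (1).

Every minimal non-face over $F$ other than $\tau$ contains some $k\in W$, and hence the whole block of $k$. So the ideal \eqref{eqn:links} lies in $\langle v_\tau^J\rangle+Q$, where $Q=\langle v_k^{\jb_k}:k\in W\rangle$. For $G\in\G$, write $w_G\equiv c\,v_\tau^J$ modulo $Q$, with $c$ homogeneous of degree $|G|-d\leq0$. Since $\xi(Q)=0$ and $\xi(w_G)\neq0$, the element $c$ is a non-zero integer and $|G|=d$. Thus the total masses agree.

Divide the congruence by $\xi(w_G)$ and set $u=1$. This gives
$$\prod_{l\in G}\Big(1+\sum_k[w_l]_k\,v_k\Big)=\prod_{t\in\tau}\Big(1+\sum_k[v_t]_k\,v_k\Big)^{j_t}$$
in $\R[v_k:k\in W]/\langle v_k^{\jb_k}\rangle$. Now take logarithms, using
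$$\log\Big(1+\sum_kx_kv_k\Big)=\sum_{\alpha\neq0}(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}\,x^\alpha v^\alpha.$$
Comparison of the coefficients of $v^\alpha$, for multi-indices with all $\alpha_k<\jb_k$, gives (2).

For (3), the block of $t$ lies in $\tau$, so the mass of $\mu$ at $[v_t]$ is $\jb_t$. Hence $G$ contains exactly $\jb_t$ vertices $l$ with $w_l=\pm v_t$. All vertices of $L$ with this property are twins and lie outside $F'$. So $G$ contains all of them.
\end{proof}

\begin{prop}\label{prop:seed}
If {\rm (C)} holds, every vertex of $\tau$ is matched.
\end{prop}

\begin{proof}
If two distinct twins span an edge, the description of $K(J)$ by minimal non-faces shows that $K$ is a simplicial wedge. So under (C), two distinct twins form a non-face. It follows that either $|\tau|\leq2$ or $\tau$ contains no two twins. In the second case, the points of $X$ are distinct modulo $2$ by Lemma \ref{lem:twins}.

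There are polynomials $g_p$, $p\in X$, of degree at most one in each variable, with $g_p(p)=1$ and $g_p=0$ on $X\setminus\{p\}$. This is clear for $|X|\leq2$. In the second case, the matrix of values on $X$ of the polynomials $\prod_k(x_k-p_k+1)$, $p\in X$, is the identity modulo $2$. It is therefore invertible over $\R$, which gives the $g_p$.

The polynomial
$$\Big(1-\sum_pg_p\Big)^2+\sum_{p,k}(x_k-p_k)^2g_p^2$$
is non-negative, vanishes exactly on $X$, and has degree at most four in each variable. By Lemma \ref{lem:moments}, each $\mu_G$ is supported in $X$. Integration of the $g_p$ now gives $\mu_G=\mu$.
\end{proof}

\section{Measures supported on a line}\label{sec:collinear}

Under (A) or (B), the available moments need not determine $\mu$. The next proposition describes what must happen if they identify no vertex.

\begin{prop}\label{prop:line}
Let $r\geq2$ and let $j_i>2h\geq2$ for all $i$. Assume that
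\begin{equation}\label{eqn:size}
|\tau|\leq2h,\quad\text{or else $\tau$ is a twin set, $r=2$ and $|\tau|<\min_ij_i$.}
\end{equation}
If no vertex of $\tau$ is matched, then the following hold.
\begin{enumerate}
\item For some $k\in W$, the measure $\mu$ and all the $\mu_G$ are supported on the $x_k$-axis. Moreover, $\jb_k\leq2|X|$, and so $|X|\geq2$.
\item $\G$ has a single member $G$, and $\xi(w_l)=\pm1$ for all $l\in G$.
\item $\tau$ is a twin set, and $X$ is not a pair of consecutive integers.
\item If $X=\{s-1,s+1\}$, the support of $\mu_G$ contains $s$ and an integer at distance at least two from $s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $r=2$, the space $\R^W$ is a line. Otherwise $|X|\leq2h$, and at most one line parallel to a coordinate axis contains more than $h$ points of $X$. Call it $\Lambda$, and put $\Lambda=\varnothing$ if there is none.

Let $q\notin X\cup\Lambda$. If the points of a subset $Y\subseteq X$ differ from $q$ only in a set $B$ of coordinates, then $|Y|\leq h|B|$. For $|B|\leq1$ this follows from the choice of $q$, and for $|B|\geq2$ from $|X|\leq2h$. By Hall's marriage theorem, each $p\in X$ can be assigned a coordinate $k(p)$ in which it differs from $q$, no coordinate being used more than $h$ times. The polynomial
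$$\prod_{p\in X}\big(x_{k(p)}-p_{k(p)}\big)^2$$
vanishes on $X$, is positive at $q$, and has degree at most $2h$ in each variable. By Lemma \ref{lem:moments}, every $\mu_G$ is supported in $X\cup\Lambda$.

Suppose that $p\in X\setminus\Lambda$. Some product of at most $|X|-1$ affine functions vanishes on $(X\cup\Lambda)\setminus\{p\}$ but not at $p$. So $\mu_G$ and $\mu$ have the same mass at $p$, and a vertex of $\tau$ is matched. This contradiction shows that $X\subseteq\Lambda$. Since $0\in X$, the line $\Lambda$ is a coordinate axis.

In both cases, write $x=x_k$ for the coordinate on the axis. By \eqref{eqn:size}, $|X|<\jb_k$. If some $\mu_G$ were supported in $X$, Lagrange interpolation would give $\mu_G=\mu$. Hence
\begin{equation}\label{eqn:outside}
\text{no $\mu_G$ is supported in $X$.}
\end{equation}
The polynomial $\prod_{p\in X}(x-p)^2$ now shows that $\jb_k\leq2|X|$.

\smallskip
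(2) All the classes concerned lie in the lattice $H_0=\Z u\oplus\Z v_k$. Suppose that $G_1,G_2\in\G$ are distinct, and consider the sets
$$A=G_1\setminus G_2,\qquad B=G_2\setminus G_1,\qquad G_1\cap G_2.$$
Two vertices from different sets are not twins, so their classes form a basis of $H_0$. The measures defined by $A$ and $B$ are therefore non-zero with disjoint supports, and they have the same moments of order at most two. So each support has at least two points.

Let $a,b$ be independent classes from $A$, and put $D=|\det(a,b)|$, computed in $H_0$. Every class from $B$ has the form $\pm(a\pm b)/D$. Hence $B$ has exactly two classes up to sign, and by symmetry so has $A$. The two classes from $B$ have determinant $\pm2/D$, so $D$ is $1$ or $2$. After exchanging $G_1$ and $G_2$ if necessary, $D=1$. The classes $a,b,a+b$ represent all non-zero elements of $H_0/2H_0$, so $G_1\cap G_2$ is empty.

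A cubic separates any one of four points from the others, so $\jb_k=3$. Hence $|X|=2$, and the classes of $\tau$ are, up to sign, $u$ and $u'=u+cv_k$ for an integer $c\neq0$. By Lemma \ref{lem:moments}, the quadratic form $\int(u+xv_k)^2\,d\mu$ is a positive combination of each of the pairs
$$\{u^2,\,u'^2\},\qquad\{a^2,\,b^2\},\qquad\{(a+b)^2,\,(a-b)^2\}.$$
The last two expressions make it a multiple of $a^2+b^2$. The first then shows that $u$ and $u'$ are orthogonal for the inner product in which $a,b$ are orthonormal. Both are primitive, so $|u|^2=|u'|^2=|\det(u,u')|=|c|$. Therefore $2|c|=|u'-u|^2\geq c^2$, and $|c|\leq2$. Up to signs, $\{u,u'\}$ is then $\{a,b\}$ or $\{a+b,a-b\}$, contrary to \eqref{eqn:outside}.

So $\G=\{G\}$, and $\xi(w_G)=\pm1$ by Lemma \ref{lem:moments}. In particular, $\mu_G$ is supported on the integers.

\smallskip
(3) The polynomial $(x-s)(x-s-1)$ is non-negative on the integers, so \eqref{eqn:outside} excludes $X=\{s,s+1\}$. Suppose that $\tau$ is not a twin set. It splits into two non-empty parts, no vertex of one being a twin of a vertex of the other. Classes from different parts form a basis of $H_0$, so their points are at distance one. This leaves only $X=\{s-1,s,s+1\}$. Then $h\geq2$ by \eqref{eqn:size}. The polynomial $(x-s)^2((x-s)^2-1)$ is non-negative on the integers and again contradicts \eqref{eqn:outside}.

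\smallskip
(4) The polynomial $(x-s)^2-1$ has integral zero with respect to $\mu_G$. By \eqref{eqn:outside}, it takes both signs on the support.
\end{proof}

\section{The rigidity of the toric manifolds $M(J)$}\label{sec:rigidity}

The collinear case is eliminated now by varying $F$ and $W$.

\begin{prop}\label{prop:matched}
If $J$ is large for $M$, every vertex of $K$ is matched.
\end{prop}

\begin{proof}
If $r=1$, all facet classes agree up to sign and the assertion is the count of the vertices of $L$. So let $r\geq2$, which implies $n\geq2$. Suppose that the set $R$ of unmatched vertices is not empty.

Let $F$ be a maximal matched simplex. By Lemmas \ref{lem:twins}, \ref{lem:maximal} and \ref{lem:isolated}, some isolated minimal non-face over $F$ lies in $R$. Under (C), this contradicts Proposition \ref{prop:seed}. Assume from now on that (A) or (B) holds. Under (A), put $h=\lfloor n/2\rfloor$, so that $2h\geq\max(2,n-1)$.

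\smallskip
\emph{Step 1. A minimal non-face $T$ over $F$ which is a twin set satisfies \eqref{eqn:size}.}

This is clear under (B). Under (A), $|T|\leq n$, since otherwise $K=\partial T$ and $r=1$. So only $|T|=n$ needs attention. Fix $t\in T$. Every minimal non-face of $K$ contains $T$ or is disjoint from it, so $(T\setminus\{t\})\cup\{i\}\in K$ for all $i\notin T$. The simplex $T\setminus\{t\}$ lies in just two maximal simplices. Hence $m\leq n+2$ and $r=2$.

\smallskip
\emph{Step 2. For every maximal matched $F$, all minimal non-faces over $F$ are twin sets.}

Suppose not, and take $\tau\subseteq R$ from Lemma \ref{lem:isolated}(2). By Proposition \ref{prop:line}(3), $|\tau|>2h$. So the hypothesis in force is (A), $|\tau|=n$, and $F$ is one vertex with link $\partial\tau$. In particular, Step 2 holds for every maximal matched simplex with at least two vertices.

Each vertex outside $F\cup\tau$ is by itself a minimal non-face over $F$. It is therefore a block, and it is matched by Proposition \ref{prop:line}(1). Thus $R=\tau$ and all matched blocks are single vertices. By Lemma \ref{lem:twins}(2), some maximal simplex omits two vertices of $\tau$, and so contains two matched vertices. Extend this pair to a maximal matched simplex. The minimal non-faces over it partition $R$ into twin sets $T$. By Step 1 and Proposition \ref{prop:line}(1), each satisfies $2|T|>n=|R|$. So there is only one, and $\tau$ is a twin set after all.

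\smallskip
\emph{Step 3. Two choices of $(F,W)$ are compared.}

Let $T$ be a non-empty intersection of $R$ with an equivalence class of twins. By Step 2 and Lemma \ref{lem:maximal}, $T$ is a minimal non-face over every maximal matched $F$. The minimal non-faces over $F$ partition $[m]\setminus F$. There are $r$ of them, since a maximal simplex containing $F$ omits exactly one vertex of each. The sets $W$ isolating $T$ are obtained by choosing one vertex from each of the other $r-1$.

Choose $(F,W)$, and let $\xi$, $k$ and $G$ be as in Proposition \ref{prop:line}. Since $\jb_k\leq2|T|<2\min_ij_i$, the block of $k$ is $\{k\}$. A second choice $(F^*,W^*)$, with $k\notin W^*$, is made as follows.
\begin{enumerate}
\item[(i)] If $k$ is matched, let $F^*$ be a maximal matched simplex containing $k$, and let $W^*$ be any set isolating $T$ over $F^*$.
\item[(ii)] If $k$ is unmatched, let $F^*=F$. The minimal non-face over $F$ containing $k$ has a second vertex, by Proposition \ref{prop:line}(1). Replace $k$ by that vertex to obtain $W^*$.
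\end{enumerate}
Let $\xi^*$, $k^*$ and $G^*$ belong to the second choice. The classes $v_k$ and $v_{k^*}$ are independent, because $k^*$ is not in the block of $k$. Both lie in the plane spanned by the classes of $T$. On that plane, the kernel of $\xi^*$ is spanned by $v_{k^*}$, so $\xi^*(v_k)\neq0$.

For each point $x$ of the set $X$ belonging to the first choice,
$$\xi^*(u)+x\,\xi^*(v_k)=\pm1.$$
So $X$ consists of two points at distance one or two, and Proposition \ref{prop:line}(3) excludes distance one. Write $X=\{s-1,s+1\}$, $a=v_k$ and $b=u+sv_k$. The classes of $T$ are $\pm(a\pm b)$, and
$$\xi(a)=0,\quad\xi(b)=1,\quad\xi^*(a)=\pm1,\quad\xi^*(b)=0.$$
Hence $b=\pm v_{k^*}$, and the second choice is like the first with $a$ and $b$ exchanged.

By Proposition \ref{prop:line}(4), $G^*$ contains a vertex of class $\pm a$. In case (i), all such vertices lie in $(F^*)'$, which is disjoint from $G^*$. So case (ii) holds, and $G$, $G^*$ are minimal non-faces over the same simplex $F'$. By Proposition \ref{prop:line}(4) again, there are $l\in G$ and $l^*\in G^*$ with
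$$w_l=\pm(b+xa),\qquad w_{l^*}=\pm(a+yb),\qquad |x|,|y|\geq2.$$
As $|xy-1|\geq3$, these classes are not part of a basis of $H$. So $l$ and $l^*$ are twins, and $l^*\in G$. But $\xi(w_{l^*})=\pm y$, contrary to Proposition \ref{prop:line}(2).
\end{proof}

The main theorem is now a consequence.

\begin{thm}\label{thm:main}
Let $J$ be large for $M$. Let $N$ be any toric manifold, with simplicial complex $L$, and let $\phi\colon H^*(N)\to H^*(M(J))$ be an isomorphism of graded rings. Then $L\cong K(J)$, and there is a $T^{m-n}$-equivariant homeomorphism
$$\ZJ\longrightarrow Z(L;(D^2,S^1))$$
which descends to a weakly equivariant homeomorphism $f\colon M(J)\to N$ with $f^*=\phi$.
\end{thm}

\begin{proof}
The complexes $K(J)$ and $L$ have equally many vertices. By Proposition \ref{prop:matched}, there is a bijection $\pi$ between their vertex sets which preserves facet classes up to sign. By Lemma \ref{lem:colon}, the simplices of either complex are the sets whose product of classes is not in $I$. So $\pi$ is a simplicial isomorphism.

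The torus $T^{m-n}=\operatorname{Hom}(H,S^1)$ acts on the moment-angle complexes of $K(J)$ and $L$. On each coordinate it acts through the character given by the corresponding facet class, and the quotients are $M(J)$ and $N$. Permute the coordinates by $\pi$, and conjugate those for which $\pi$ reverses the sign of the class. The result is a $T^{m-n}$-equivariant homeomorphism
$$\Phi\colon Z(K(J);(D^2,S^1))\longrightarrow Z(L;(D^2,S^1)).$$
It is weakly equivariant for the full coordinate tori, so the induced homeomorphism $f\colon M(J)\to N$ is weakly equivariant.

On each quotient, an element of $H$ is the first Chern class of the line bundle associated to that character of $T^{m-n}$. Hence $f^*=\phi$ on $H^2(N)$, which generates the ring. Composition of $\Phi$ with \eqref{eqn:bbcg} completes the proof.
\end{proof}

\begin{rem}
Bosio and Meersseman \cite[Theorem 4.1]{bm} prove that the moment-angle manifolds of combinatorially equivalent simple polytopes are equivariantly diffeomorphic. Such a diffeomorphism may replace the permutation of coordinates above, so $f$ can be taken to be a diffeomorphism. In particular, $\phi$ preserves Pontryagin classes.
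\end{rem}

\section{A class of examples}\label{sec:examples}

The bounds (A) and (B) are tested here on projective bundles. For $n\geq2$, let $M^{2n}$ be the projectivization of
$$\mathcal O(1)\oplus\mathcal O(3)\oplus\cdots\oplus\mathcal O(2n-1)\longrightarrow\CP^1.$$
In a suitable basis $x,y$ of $H$, the facet classes are $x$, $x$ and the $y+kx$ with $k=1,3,\ldots,2n-1$. There are two minimal non-faces, of sizes $2$ and $n$. Take
$$J=\Big(n,\;n,\;\tbinom{2n}{1},\;\tbinom{2n}{3},\;\ldots,\;\tbinom{2n}{2n-1}\Big),$$
whose least entry is $n$. Over $\CP^{2n-1}$, consider the bundles
$$E_0=\bigoplus_{k\ \mathrm{even}}\mathcal O(k)^{\oplus\binom{2n}{k}},\qquad E_1=\bigoplus_{k\ \mathrm{odd}}\mathcal O(k)^{\oplus\binom{2n}{k}},\qquad 0\leq k\leq2n.$$
Then $M(J)$ is the projectivization of $E_1$. Let $N$ be the projectivization of $E_0$.

In the $K$-theory of $\CP^{2n-1}$, the difference $E_0-E_1$ is $(1-\mathcal O(1))^{2n}=0$. The common rank $2^{2n-1}$ exceeds the complex dimension of the base, so $E_0\cong E_1$. Hence $N$ and $M(J)$ are diffeomorphic and have isomorphic cohomology rings.

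On the other hand, a weakly equivariant homeomorphism carries facet submanifolds to facet submanifolds. So it preserves the number of distinct facet classes up to sign. This number is $n+1$ for $M(J)$ and $n+2$ for $N$. Taking $n=2h$ for the second assertion gives the next proposition.

\begin{prop}
For every $n\geq2$, Theorem \ref{thm:main} becomes false if $j_i>n$ is replaced by $j_i\geq n$ in {\rm (A)}. For every $h\geq1$, it becomes false if $j_i>2h$ is replaced by $j_i\geq2h$ in {\rm (B)}.\hfill$\square$
\end{prop}

\begin{rem}
For $n=2$, the complex $K$ above is a square, which is not a simplicial wedge. So the best constant in (C) is $3$, $4$ or $5$. Its value is not determined here.
\end{rem}

\section{The classification of nests}\label{sec:nests}

A nest, in the sense of \cite[Section 12]{bbcg}, is a chain of codimension-two embeddings $M=M(J_0)\subset M(J_1)\subset\cdots$ in which one entry of the sequence increases by one at each step. Theorem \ref{thm:main} applies to all its members from the first large sequence onwards.

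Let $\overline K$ be the collection of those sets of blocks whose union is a simplex of $K$. Let $\Gamma(M)$ be the group of automorphisms of $H$ which permute the pairs $\pm v_i$, and whose resulting permutation of the blocks preserves $\overline K$. It is finite and depends only on $K$ and $\lambda$. It acts on functions on the set of blocks, among them the function $\overline J$ with value $\jb_i$ on the block of $i$.

\begin{cor}\label{cor:nests}
Let $J$ be large for $M$ and let $J'$ be arbitrary. The following are equivalent:
\begin{enumerate}
\item $M(J)$ and $M(J')$ have isomorphic cohomology rings;
\item they are homotopy equivalent;
\item they are diffeomorphic;
\item $\overline J$ and $\overline{J'}$ lie in the same orbit of $\Gamma(M)$.
\end{enumerate}
The automorphism group of $H^*(M(J))$ is the stabilizer of $\overline J$ in $\Gamma(M)$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} and the remark following it give the equivalence of (1), (2) and (3).

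An isomorphism $H^*(M(J'))\to H^*(M(J))$ is induced by an automorphism $\gamma$ of $H$. By Proposition \ref{prop:matched}, $\gamma$ permutes the pairs $\pm v_i$ and carries $\overline{J'}$ to $\overline J$. By Lemma \ref{lem:colon}, a union $F$ of blocks is a simplex exactly when $v_F^J\neq0$ in $H^*(M(J))$, and likewise for $J'$. So $\gamma\in\Gamma(M)$.

Conversely, the minimal non-faces of $K$ are unions of blocks. An element of $\Gamma(M)$ carrying $\overline{J'}$ to $\overline J$ therefore carries one defining ideal onto the other. This proves the equivalence of (1) and (4), and the case $J'=J$ gives the last assertion.
\end{proof}

The pairs in Section \ref{sec:examples} are diffeomorphic, so they leave open a non-equivariant theorem below the bound (A).

\medskip
\noindent{\bf Problem:} Is there a constant $c$, independent of $M$, such that every toric manifold with the cohomology ring of $M(J)$ is diffeomorphic to $M(J)$ whenever all $j_i\geq c$? By Theorem \ref{thm:main}, only the case in which $K$ is itself a simplicial wedge remains.

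\end{document}
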